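\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PLS}{\textsf{PLS}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\gap}{gap}

\title{The Complexity of Exact Equilibria with Arbitrary Cost Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In games with \emph{arbitrary cost sharing}, every player decides how much to pay for each resource, and a resource becomes available once its cost is covered. The standard example is the \emph{single-source connection game} of Anshelevich, Dasgupta, Tardos and Wexler (STOC 2003), where each player needs a path from her terminal to a common source. Such a game always has a pure Nash equilibrium, and a $(1+\varepsilon)$-approximate equilibrium can be found in time polynomial in the input size and $1/\varepsilon$. The complexity of finding an exact equilibrium has remained open, even for uncapacitated facility location.

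We settle this question. Finding an exact equilibrium is \PLS-complete, both in undirected graphs and in directed acyclic graphs where every path has at most three edges. If every path has at most two edges, which is the case of facility location, an exact equilibrium can be found in strongly polynomial time. The algorithm extends to arbitrary player-specific matroids with fixed costs and delays. Our hardness result also shows that the dependence on $1/\varepsilon$ cannot be reduced to a polynomial in $\log(1/\varepsilon)$, unless all of \PLS{} is solvable in polynomial time.
\end{abstract}

\section{Introduction}

When self-interested agents build a network together, they have to agree on who pays for which link. Algorithmic game theory offers two kinds of strategic models for this task. In the first, a protocol dictates the cost shares, and the agents only select the resources they use. In the second, there is no such authority. Every agent announces a payment for every resource, and whatever is fully paid for can be used by everyone. This model of \emph{arbitrary sharing} was introduced by Anshelevich, Dasgupta, Tardos and Wexler~\cite{ADTW08}. Its stable outcomes are the pure Nash equilibria (PNE), in which no agent can meet her requirement with a smaller payment.

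The central class with guaranteed equilibria is that of single-source connection games. Here even an optimal Steiner tree is bought in some PNE~\cite{ADTW08}. This existence proof does not give an efficient algorithm, because Steiner tree is \textsf{NP}-hard. The known remedy is to discount the edge costs slightly, which yields $(1+\varepsilon)$-approximate equilibria in time polynomial in $1/\varepsilon$. The same device is used for facility location and for several other network design games. In its output, however, players may still have profitable deviations.

This paper studies whether the $\varepsilon$ can be removed. We ask only for \emph{some} exact equilibrium, with no condition on its cost, so the hardness of Steiner tree is no obstacle. Best responses are shortest paths, and equilibria are easy to verify. To our knowledge, neither an efficient algorithm nor a hardness result was known for this problem, even when the network is an instance of uncapacitated facility location (UFL).

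We determine the complexity of the problem and locate the point at which it becomes hard. Define the \emph{depth} of a directed game as the largest number of edges on a path from a terminal to the source. Games of depth two can be solved in polynomial time, and games of depth three are \PLS-complete. At depth three, an edge bought by one player can lower the price that another player must pay for a second shareable edge. We show that this suffices to simulate a joint deviation of several players by unilateral ones.

\subsection{Our Results}

\paragraph{Matroid Games with Delays.}
In Section~\ref{sec:matroid} every player needs a basis of her own matroid. Resources have fixed shareable costs and player-specific delays that cannot be shared. We compute an exact PNE in strongly polynomial time (Theorem~\ref{thm:matroid}). The algorithm starts with all resources, repeatedly deletes the one with the largest deficit, and builds the payments along the way. Matroids of rank one give UFL games, and with them all directed single-source games of depth two. Earlier exact algorithms for covering and matroid games~\cite{Hoefer11,HP14} do not allow delays. We claim no bound on the total cost of the equilibrium.

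\paragraph{Single-Source Connection Games.}
Our main result is that finding a PNE of a single-source connection game is \PLS-complete (Theorem~\ref{thm:main}). Membership in \PLS{} is shown in Section~\ref{sec:local} and hardness in Section~\ref{sec:hard}. Hardness holds for undirected graphs and for directed acyclic graphs of depth three. In our instances, deleting the terminals leaves a tree of height two. The result carries over to the more general tree connection games with two terminals per player, which also always have a PNE~\cite{Hoefer09}.

\paragraph{Approximate Equilibria.}
The reduction tolerates a small additive error. As a consequence, finding a $(1+\varepsilon)$-approximate equilibrium is \PLS-complete when $\varepsilon$ is given in binary (Corollary~\ref{cor:approx}). Thus the approximation scheme of~\cite{ADTW08} can be made neither exact nor polynomial in $\log(1/\varepsilon)$, unless every problem in \PLS{} has a polynomial-time algorithm.

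\subsection{Preliminaries and Related Work}

Connection games with general terminal sets need not have a PNE, and deciding existence is \textsf{NP}-complete~\cite{ADTW08}. For a single source, Anshelevich et al.\ turn any Steiner tree into a $(1+\varepsilon)$-approximate equilibrium of no greater cost. Existence of optimal equilibria and efficient computation of approximate ones were later extended to tree connection games~\cite{Hoefer09}, to covering and facility location~\cite{CH10,Hoefer11}, and to group and survivable network design~\cite{AC11a,AC11b}.

Efficient algorithms for exact equilibria are known in special cases. These include games whose linear relaxation is integral, such as spanning tree games and single-source games on directed series-parallel graphs~\cite{EFM09,Hoefer13}. Hoefer~\cite{Hoefer11} solves covering games in which each player has a single element. Harks and Peis~\cite{HP14} solve unweighted matroid games. These two algorithms handle concave resource costs, whereas ours handles fixed costs together with delays.

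More is known when a protocol prescribes the cost shares. Under fair sharing~\cite{ADKTWR08}, the game is a congestion game, and finding a PNE is \PLS-complete~\cite{Syrgkanis10}, as it is for general congestion games~\cite{FPT04}. Those reductions rely on the prescribed shares and do not apply when players choose their payments. For separable protocols~\cite{CRV10}, Harks, Hoefer, Huber and Surek~\cite{HHHS18} turn any solution into an exact equilibrium of no greater cost in polynomial time. They do so both for single-source games and for matroid games with delays, and we take the latter model from them. A separable protocol can charge a deviating player for resources that others have already paid for. Our main theorem shows that without this option the single-source problem becomes \PLS-complete.

The class \PLS{} is due to Johnson, Papadimitriou and Yannakakis~\cite{JPY88}. Sch\"affer and Yannakakis~\cite{SY91} proved that local Max-Cut is \PLS-complete, and we use the bounded-degree version of Els\"asser and Tscheuschner~\cite{ET11}. Representing a cut by a set of open facilities is a standard idea, and local search for UFL is itself \PLS-complete~\cite{KI05}. By Theorem~\ref{thm:matroid}, this representation alone does not make equilibria hard to find.

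\section{Games with Arbitrary Sharing}
\label{sec:model}

There is a set $N$ of $n$ players and a set $E$ of $m$ resources. Resource $e$ has a positive integer cost $c_e$, encoded in binary. Player $i$ chooses a payment $p_i(e)\ge 0$ for every $e\in E$, and $e$ is \emph{bought} if $\sum_i p_i(e)\ge c_e$. For a function $f$ on resources and a set $Q$, we write $f(Q)=\sum_{e\in Q}f(e)$. The \emph{price} of $e$ for player $i$ is
\[
q_i(e)=\Big(c_e-\sum_{j\ne i}p_j(e)\Big)^+, \qquad\text{where } x^+=\max\{x,0\}.
\]
This is the smallest payment with which $i$ can make $e$ bought.

In a \emph{matroid game with delays}, player $i$ also chooses a basis $B_i\in\cB_i$ of a matroid on a subset of $E$, given by an independence oracle. She has an integer delay $d_i(e)\ge0$ for each resource. Her cost is $p_i(E)+d_i(B_i)$ if all of $B_i$ is bought, and $\infty$ otherwise. Her best response has cost $\min_{B\in\cB_i}\big(q_i(B)+d_i(B)\big)$.

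In a \emph{single-source connection game}, the resources are the edges of a simple graph $G=(V,E)$, which may be directed or undirected. There is a source $s$, and player $i$ has a terminal $t_i$ from which $G$ has a path to $s$. Her cost is $p_i(E)$ if the bought edges contain a $(t_i,s)$-path, and $\infty$ otherwise. Her best response has cost $\min_Q q_i(Q)$, where $Q$ ranges over the $(t_i,s)$-paths.

\begin{definition}[Equilibria]
A strategy profile is
\begin{enumerate}
\item a \emph{pure Nash equilibrium (PNE)} if every player's cost equals that of her best response,
\item a \emph{$(1+\varepsilon)$-approximate equilibrium} if every player's cost is at most $1+\varepsilon$ times that of her best response,
\item \emph{$\eta$-stable} if every player's cost exceeds that of her best response by at most $\eta$.
\end{enumerate}
\end{definition}

A local search problem is in \PLS{} if polynomial time suffices to find an initial solution, to evaluate a solution, and to find a better neighbor whenever there is one. The task is to output a solution without a better neighbor. As usual, we also place a search problem in \PLS{} if it reduces to such a problem. A reduction maps instances forward and all solutions back, both in polynomial time.

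\section{Matroid Games with Delays}
\label{sec:matroid}

We use the following standard fact~\cite{Schrijver03}. A basis $B$ of a matroid has minimum weight with respect to $\omega$ if and only if $\omega(e)\le\omega(f)$ whenever $e\in B$, $f\notin B$, and $B-e+f$ is a basis.

Algorithm~\ref{alg:matroid} maintains a set $S$ of remaining resources and a discount $\theta$ that applies to the cost of every resource. At the start $\theta$ is so large that everything is free. The discount is then lowered until some resource can no longer be paid for, and this resource is deleted. The \emph{virtual price} $c_e-\theta$ of a deleted resource keeps rising, and it rises at least as fast as any single payment. For this reason no player ever wants a deleted resource back.

For $e\in B_i$, let
\[
\Delta_i^e=\min\{d_i(f)-d_i(e) : f\in S\setminus B_i,\ B_i-e+f\in\cB_i\},
\]
with $\min\emptyset=\infty$. Let $\Delta^e=\sum_{i:\,e\in B_i}\Delta_i^e$, and call $c_e-\Delta^e$ the \emph{deficit} of $e$. Exchange values of this kind also underlie the equilibrium characterizations in~\cite{HP14,HHHS18}.

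\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A matroid game with delays}
\KwOut{A pure Nash equilibrium $(B_i,p_i)_{i\in N}$}
$S\leftarrow E$, \ $\theta\leftarrow\max_e c_e$, \ $p\leftarrow 0$\;
For each $i\in N$, let $B_i$ be a basis of minimum delay\;
\While{$\theta>0$}{
Compute all values $\Delta_i^e$, and set $\theta\leftarrow\max\big(\{0\}\cup\{c_e-\Delta^e: e\in S\}\big)$\;\label{line:theta}
For each $e\in S$, raise the payments of the players with $e\in B_i$ in integer amounts, keeping $p_i(e)\le\Delta_i^e$, until they sum to $(c_e-\theta)^+$\;\label{line:raise}
\If{$\theta>0$}{
Pick $e\in S$ with $c_e-\Delta^e=\theta$\;\label{line:pick}
For each $i$ with $e\in B_i$, set $B_i\leftarrow B_i-e+f$ for an $f$ attaining $\Delta_i^e$\;\label{line:swap}
Set $p_i(e)\leftarrow0$ for all $i$, and $S\leftarrow S-e$\;\label{line:delete}
}
}
\caption{Computing a PNE by deleting the resource of largest deficit}
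\label{alg:matroid}
\end{algorithm}

\begin{theorem}\label{thm:matroid}
Algorithm~\ref{alg:matroid} computes a PNE of a matroid game with delays in at most $m+1$ iterations of the while-loop. It runs in strongly polynomial time.
\end{theorem}

\begin{proof}
Define virtual weights for player $i$ by
\[
\omega_i(e)=\begin{cases} d_i(e)+p_i(e) & \text{if } e\in S,\\ d_i(e)+c_e-\theta & \text{if } e\notin S.\end{cases}
\]
We show that the following statements hold before and after every iteration.
\begin{enumerate}
\item[(I1)] $B_i\subseteq S$ and $p_i(e)=0$ for $e\notin B_i$. For each $e\in S$, the payments sum to $(c_e-\theta)^+$.
\item[(I2)] $B_i$ is a basis of minimum weight with respect to $\omega_i$.
\end{enumerate}
Both are true initially. Consider an iteration, and let $\theta$ and $\theta'$ be the discounts before and after Line~\ref{line:theta}.

A resource $f\in S\setminus B_i$ has weight $d_i(f)$. Hence (I2) gives $p_i(e)\le\Delta_i^e$ for all $e\in B_i$. Summing over the players yields $(c_e-\theta)^+\le\Delta^e$ for all $e\in S$, and so $\theta'\le\theta$. By the choice of $\theta'$ we also have $(c_e-\theta')^+\le\Delta^e$. Thus Line~\ref{line:raise} can be carried out, and it restores (I1).

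To check (I2) after this line, consider a feasible exchange of $e\in B_i$ for $f\notin B_i$. If $f\in S$, then $\omega_i(e)\le\omega_i(f)$ because $p_i(e)\le\Delta_i^e$. If $f\notin S$, then $\omega_i(f)$ has grown by $\theta-\theta'$, while $\omega_i(e)$ has grown by at most $(c_e-\theta')^+-(c_e-\theta)^+\le\theta-\theta'$. So $\omega_i(e)\le\omega_i(f)$ is preserved, and (I2) holds.

Now suppose $\theta'>0$, and let $e$ be the resource picked in Line~\ref{line:pick}. Its payments sum to $c_e-\theta'=\Delta^e$. Every player with $e\in B_i$ therefore pays exactly $\Delta_i^e$, and this value is finite. The exchange in Line~\ref{line:swap} does not change the weight of her basis, which thus remains minimum. At this point no basis contains $e$. Line~\ref{line:delete} changes the weight of $e$ for each player $i$ from $d_i(e)+p_i(e)$ to $d_i(e)+c_e-\theta'$, which is at least as large. Hence (I2) is preserved, and so is (I1).

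Each iteration other than the last deletes a resource, so there are at most $m+1$ iterations. At the end $\theta=0$. By (I1), the resources in $S$ are paid for exactly and the others receive nothing. Therefore $\omega_i=d_i+q_i$, and the cost of player $i$ is $\omega_i(B_i)$. By (I2), she plays a best response.

An iteration needs $O(nm^2)$ oracle calls, additions, subtractions and comparisons. All finite numbers that occur are integers bounded by the sum of the input values.
\end{proof}

\begin{remark}
The deficit of $e$ is the amount by which $c(S)$ plus the total delay decreases when $e$ is deleted. For UFL, the deletions are therefore those of the classical drop heuristic~\cite{FLR66}, also known as reverse greedy~\cite{CKY06}. Theorem~\ref{thm:matroid} shows that the output of this heuristic can always be bought in an exact equilibrium.
\end{remark}

\begin{corollary}\label{cor:depth2}
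A PNE of a directed single-source connection game of depth at most two can be computed in strongly polynomial time.
\end{corollary}

\begin{proof}
Keep one player for each terminal other than $s$. The remaining players pay nothing, which is a best response once the kept players are connected.

Define a matroid game of rank one whose resources are the edges entering $s$. Player $i$ may use $(v,s)$ with delay $0$ if $v=t_i$, and with delay $c_{(t_i,v)}$ if $(t_i,v)$ is an edge. Compute a PNE of this game, and let each player with a path of two edges also pay for her first edge in full. Since the depth is at most two, an edge that does not enter $s$ can only be the first edge of a path. It is therefore useless to all kept players but one. Hence every path has the same total price as the corresponding strategy of the matroid game, and we obtain a PNE.
\end{proof}

\section{Connection Games and Local Search}
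\label{sec:local}

In this section we show that single-source games can be solved by local search. A \emph{Steiner tree} is a tree rooted at $s$ that contains all terminals and whose leaves are terminals. In a directed graph, its edges point towards $s$.

\begin{theorem}\label{thm:member}
Computing a PNE of a single-source connection game is in \PLS.
\end{theorem}

The proof rests on the bottom-up payment scheme of Anshelevich et al.~\cite{ADTW08}, and the next lemma is essentially theirs. We include an argument that covers directed and undirected graphs at once.

\begin{lemma}\label{lem:improve}
Given a Steiner tree $T$, one can compute in polynomial time either a PNE that buys $T$ or a Steiner tree that is strictly cheaper than $T$.
\end{lemma}

\begin{proof}
Let $T_v$ be the subtree rooted at $v$, and let $P_i$ be the $(t_i,s)$-path in $T$. For a path $P$, we write $P[x,y]$ for its part from $x$ to $y$. We start with zero payments and process the edges of $T$ bottom-up. Player $i$ will pay only for edges of $P_i$. Set $\omega_i(e)=p_i(e)$ for $e\in T$ and $\omega_i(e)=c_e$ for $e\notin T$. We maintain that $P_i$ is a shortest $(t_i,s)$-path with respect to $\omega_i$, which is true initially.

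Let $e$ be the next edge, let $v$ be its lower endpoint, and let $I$ be the set of players with $t_i\in T_v$. For $i\in I$, let $A_i$ be a shortest $(t_i,s)$-path with respect to $\omega_i$ among those that avoid $e$. Put $\Delta_i=\omega_i(A_i)-\omega_i(P_i)\ge0$, with $\Delta_i=\infty$ if there is no such path.

If $\sum_{i\in I}\Delta_i\ge c_e$, we split $c_e$ into integer payments $p_i(e)\le\Delta_i$. Each $P_i$ remains a shortest path. If this succeeds for all edges, then finally $\omega_i=q_i$, and we have a PNE.

Now assume $\sum_{i\in I}\Delta_i<c_e$. Let $X$ be the set of vertices of $T_v$ that lie on some $A_i$ with $i\in I$. Let $R$ consist of the vertices in $X$ without a proper ancestor in $X$. The subtrees $T_r$ with $r\in R$ are disjoint. They cover $X$, and in particular all terminals in $T_v$. Let $Z$ consist of $e$ and the edges of $T_v$ that lie in none of these subtrees. No $A_i$ uses an edge of $Z$, because an edge of $T_v$ whose upper endpoint is in $X$ belongs to some $T_r$.

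Let $A_i'$ be the part of $A_i$ from its first vertex in $R$ to $s$, or the empty path if $A_i$ misses $R$. Every $r\in R$ lies on some $A_i'$. Hence
\[
T'=(T\setminus Z)\cup\bigcup_{i\in I}A_i'
\]
contains a path from every terminal to $s$.

It remains to bound the cost of $T'$. Fix $i\in I$ such that $A_i$ meets $R$, and let $r$ be its first vertex in $R$. Let $r_i\in R$ be the vertex with $t_i\in T_{r_i}$. Either $r=r_i$ or $r$ lies outside $T_{r_i}$. In both cases, the tree path from $r$ to $s$ has $\omega_i$-length at most $p_i(P_i[r_i,s])$. Appending this path to $A_i[t_i,r]$ gives a $(t_i,s)$-walk, and $P_i$ is a shortest path. Thus $\omega_i(A_i[t_i,r])\ge p_i(P_i[t_i,r_i])$, and
\[
c(A_i'\setminus T)\le\omega_i(A_i')\le\omega_i(A_i)-p_i(P_i[t_i,r_i])=\Delta_i+p_i(P_i[r_i,s])=\Delta_i+p_i(Z).
\]
The last step uses that $i$ has so far paid only for edges of $P_i$ inside $T_v$. The edges of $Z-e$ are paid for exactly, and nothing has been paid for $e$. Summing over $I$, the new edges cost less than $c_e+c(Z-e)=c(Z)$. So $c(T')<c(T)$, and we return a Steiner tree contained in $T'$.
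\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
Take the Steiner trees as solutions and their cost as the objective. The only neighbor of $T$ is the cheaper tree returned by Lemma~\ref{lem:improve}, if there is one. At a local optimum, the lemma returns a PNE.
\end{proof}

\section{Connection Games and Graph Depth}
\label{sec:hard}

We now show that Corollary~\ref{cor:depth2} does not extend to depth three. A \emph{spider} is a union of paths, called \emph{legs}, that start at $s$ and are otherwise disjoint. We do not count $s$ as a vertex of a leg.

\begin{definition}[Spider game]
A \emph{spider game} consists of a spider of total cost $\Gamma$ and, for every player $i$, a terminal $t_i$ of her own outside the spider. The terminal is joined by \emph{access edges} to a nonempty set $Y_i$ of vertices on the legs. Every access edge has cost $M=n(\Gamma+1)+1$. In the directed version, access edges point away from the terminals and spider edges point towards $s$.
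\end{definition}

\begin{theorem}\label{thm:main}
Computing a PNE of a single-source connection game is \PLS-complete. This holds even for spider games whose legs have at most two edges, in both the undirected and the directed version. In particular, it holds for directed acyclic graphs of depth three.
\end{theorem}

All arguments below apply to both versions. We first derive the one property of equilibria that the proof needs. Given a profile, call a spider vertex $x$ \emph{reached} if all edges of the spider path from $x$ to $s$ are bought. Let $\gap(x)$ be the total cost of the edges on this path that are not bought.

\begin{lemma}\label{lem:leg}
Let $p$ be an $\eta$-stable profile of a spider game, where $\eta=1/(2n^2)$.
\begin{enumerate}
\item[(a)] Exactly one access edge is bought at each terminal $t_i$, and its other endpoint is reached. We say that $i$ is \emph{attached} to this vertex.
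\item[(b)] Let $\Lambda$ be a leg, and let $J$ be a set of players that includes everyone attached to a vertex of $\Lambda$. For each $i\in J$ choose an \emph{alternative} $x_i\in Y_i$ that is not on $\Lambda$. Then the bought edges of $\Lambda$ have total cost at most $\sum_{i\in J}\gap(x_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E^*$ be the set of bought edges. We have $q_i(e)\le p_i(e)$ for $e\in E^*$ and $q_i(e)\le c_e$ for all $e$. For every $(t_i,s)$-path $Q$, stability gives $p_i(E)\le q_i(Q)+\eta\le p_i(Q)+c(Q\setminus E^*)+\eta$, that is,
\begin{equation}\label{eq:basic}
p_i(E\setminus Q)\le c(Q\setminus E^*)+\eta.
\end{equation}

(a) Each player has a path of cost at most $M+\Gamma$. The total payment is thus at most $n(M+\Gamma+1)<(n+1)M$, and at most $n$ access edges are bought. Every player is connected, so each terminal has exactly one. Consequently, no bought path passes through a terminal. The bought path $P_i$ of player $i$ consists of her bought access edge $a_i$ followed by a spider path.

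(b) By \eqref{eq:basic} with $Q=P_i$, player $i$ pays at most $\eta$ outside $P_i$. Hence a player who is not attached to $\Lambda$ pays at most $\eta$ for $\Lambda$. Moreover, $p_i(a_i)\ge M-(n-1)\eta$ for every $i$.

Let $i$ be attached to $\Lambda$, and let $Q$ be the access edge to $x_i$ followed by the spider path to $s$. This path avoids $a_i$ and $\Lambda$. Now \eqref{eq:basic} gives $p_i(a_i)+p_i(\Lambda)\le M+\gap(x_i)+\eta$, and so $p_i(\Lambda)\le\gap(x_i)+n\eta$. Altogether, the payments for $\Lambda$ are at most $\sum_{i\in J}\gap(x_i)+\frac12$. The claim follows because costs are integers.
\end{proof}

We reduce from local Max-Cut. Let $H=(U,F)$ be a graph with positive integer edge weights $w_e$ and without isolated vertices. Let $W_v$ be the total weight of the edges at $v$. For $X\subseteq U$, let $W_v(X)$ be the total weight of the edges that join $v$ to a vertex outside $X$. The cut $(X,U\setminus X)$ is \emph{locally optimal} if moving a single vertex cannot increase its weight. This is equivalent to the two conditions
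\begin{align}
2W_v(X)&\ge W_v \quad\text{for all } v\in X, \tag{L1}\label{L1}\\
2W_v(X)&\le W_v \quad\text{for all } v\notin X. \tag{L2}\label{L2}
\end{align}

\begin{theorem}[Els\"asser and Tscheuschner~\cite{ET11}]\label{thm:ET}
Computing a locally optimal cut is \PLS-complete on graphs of maximum degree five.
\end{theorem}

The idea of the reduction is as follows. Think of each vertex $v$ as a facility of cost $W_v$. Think of each edge $e$ as a player who needs one of its endpoints or else pays a penalty of $2w_e$. In equilibrium, an open facility must be worth its cost to its users, which gives \eqref{L1}. Condition \eqref{L2} says that no \emph{group} of players would profit from opening a facility, and a PNE does not guarantee this.

We therefore let such a group assemble the facility in stages. A trigger player opens the first stage. Each edge player in turn can extend the current stage by a second edge, for slightly less than her penalty. Two helper players then force the extended path to be replaced by a single, slightly cheaper edge. This edge serves as the next stage, so the legs never need more than two edges. Small priorities resolve conflicts between groups that compete for the same player.

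\paragraph{Moves and Costs.}
Let $H$ have maximum degree five. A \emph{move} is a pair $\mu=(v,A)$, where $A$ is an inclusion-minimal set of edges at $v$ with $2w(A)>W_v$. We have $1\le|A|\le4$, since the four heaviest of five edges carry more than half of the weight. Let $U(\mu)$ be the set of all endpoints of edges in $A$, and note that $v\in U(\mu)$. Number the moves from $1$ to $K$, where $K\le32|U|$. The move with number $j$ has \emph{priority} $\gamma_\mu=4^j$. We set
\[
\tau=4^{K+1},\qquad L=K\tau,\qquad \pi_e=2Lw_e\quad(e\in F).
\]
For each move $\mu=(v,A)$ fix an order $e_1,\dots,e_k$ of $A$. Here $k$ and the $e_t$ depend on $\mu$. Define
\[
C_{\mu,t}=\tau+\sum_{r=1}^{t}(\pi_{e_r}-\gamma_\mu)\quad(0\le t<k),\qquad C_{\mu,k}=\tau+LW_v .
\]
We claim that
\begin{equation}\label{eq:step}
0\le C_{\mu,t}-C_{\mu,t-1}\le\pi_{e_t}-\gamma_\mu\qquad(1\le t\le k).
\end{equation}
This is immediate for $t<k$. For $t=k$ the difference equals $L\big(W_v-2w(A-e_k)\big)+(k-1)\gamma_\mu$. The integer $W_v-2w(A-e_k)$ is nonnegative because $A$ is minimal. It is at most $2w_{e_k}-1$ because $2w(A)>W_v$. Since $k\gamma_\mu\le\tau\le L$, the claim follows.

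\paragraph{The Game.}
The spider has the following legs.
\begin{center}
\begin{tabular}{lll}
\toprule
For each & Leg & Edge costs, starting at $s$\\
\midrule
vertex $v\in U$ & $s-g_v$ & $\tau+LW_v$\\
edge $e\in F$ & $s-b_e$ & $\pi_e$\\
move $\mu$ and $1\le t\le k$ & $s-g_{\mu,t-1}-z_{\mu,t}$ & $C_{\mu,t-1}$ \ and \ $C_{\mu,t}-C_{\mu,t-1}+2$\\
move $\mu$ and $1\le t\le k$ & $s-h_{\mu,t}$ & $C_{\mu,t}+1$\\
\bottomrule
\end{tabular}
\end{center}
For $\mu=(v,A)$ we use $g_{\mu,k}$ as another name for $g_v$. Then for $1\le t\le k$, the spider paths from $g_{\mu,t}$, $h_{\mu,t}$ and $z_{\mu,t}$ to $s$ cost $C_{\mu,t}$, $C_{\mu,t}+1$ and $C_{\mu,t}+2$, respectively. There are three kinds of players.
\begin{itemize}
\item The \emph{edge player} $e=\{u,v\}\in F$ has access to $b_e$, $g_u$ and $g_v$. For each move $\mu$ with $e=e_t$, she also has access to $z_{\mu,t}$ and to all $g_{\mu,r}$ with $t\le r<k$.
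\item The \emph{trigger player} of a move $\mu$ has access to all $g_{\mu,r}$ with $0\le r<k$, and to all $g_u$ with $u\in U(\mu)$.
\item For each move $\mu$ and $1\le t\le k$ there are two \emph{helper players}. Player $\alpha_{\mu,t}$ has access to $h_{\mu,t}$ and $g_{\mu,t}$. Player $\beta_{\mu,t}$ has access to $h_{\mu,t}$ and $z_{\mu,t}$.
\end{itemize}
All costs are positive integers with polynomially many bits, and the game can be built in polynomial time. From now on, fix an $\eta$-stable profile with $\eta=1/(2n^2)$, and let
\[
X=\{v\in U: g_v\text{ is reached}\}.
\]

\begin{lemma}\label{lem:helper}
Every vertex $h_{\mu,t}$ is reached, and no vertex $z_{\mu,t}$ is reached.
\end{lemma}

\begin{proof}
Fix $\mu$, and suppose that $t$ is the smallest index for which $h_{\mu,t}$ is not reached. Then $\alpha_{\mu,t}$ is attached to $g_{\mu,t}$ and $\beta_{\mu,t}$ is attached to $z_{\mu,t}$, so both of these vertices are reached. In particular, the whole leg $s-g_{\mu,t-1}-z_{\mu,t}$ is bought, at cost $C_{\mu,t}+2$. We list all players with access to this leg and choose an alternative for each.
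\begin{itemize}
\item The trigger player of $\mu$ and the edge players $e_1,\dots,e_t$ all have access to $g_{\mu,t}$, also when $t=k$. Its gap is $0$.
\item If $t\ge2$, player $\alpha_{\mu,t-1}$ has access to $h_{\mu,t-1}$. Its gap is $0$ by the choice of $t$.
\item Player $\beta_{\mu,t}$ has access to $h_{\mu,t}$. Its gap is $C_{\mu,t}+1$.
\end{itemize}
Lemma~\ref{lem:leg}(b) gives $C_{\mu,t}+2\le C_{\mu,t}+1$, a contradiction. So all $h_{\mu,t}$ are reached.

Now suppose that some $z_{\mu,t}$ is reached, and consider the bought leg $s-h_{\mu,t}$. Only $\alpha_{\mu,t}$ and $\beta_{\mu,t}$ have access to it. Their alternatives $g_{\mu,t}$ and $z_{\mu,t}$ have gaps at most $C_{\mu,t}$ and $0$. Lemma~\ref{lem:leg}(b) gives $C_{\mu,t}+1\le C_{\mu,t}$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:L1}
The set $X$ satisfies \eqref{L1}.
\end{lemma}

\begin{proof}
Let $v\in X$. We apply Lemma~\ref{lem:leg}(b) to the leg $s-g_v$ and all players with access to it. For an edge player $e=\{u,v\}$, we choose $g_u$ with gap $0$ if $u\in X$, and $b_e$ with gap at most $\pi_e$ otherwise. For the trigger player of a move $\mu$, we choose $g_{\mu,0}$ with gap at most $\tau$. For a helper player $\alpha_{\mu,k}$, we choose $h_{\mu,k}$, which has gap $0$ by Lemma~\ref{lem:helper}. There are $K$ trigger players in total, so
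\[
\tau+LW_v\le 2L\,W_v(X)+K\tau=L\big(2W_v(X)+1\big).
\]
Thus $W_v<2W_v(X)+1$, and \eqref{L1} follows by integrality.
\end{proof}

\begin{lemma}\label{lem:L2}
The set $X$ satisfies \eqref{L2}.
\end{lemma}

\begin{proof}
Call a move $\mu$ \emph{enabled} if $U(\mu)\cap X=\emptyset$. If \eqref{L2} fails at $v\notin X$, then some minimal subset of the edges from $v$ to $U\setminus X$ defines an enabled move. It therefore suffices to show that no move is enabled.

Suppose otherwise, and let $\mu$ be the enabled move of highest priority. No $g_u$ with $u\in U(\mu)$ is reached. Hence $g_{\mu,k}$ is not reached, and the trigger player of $\mu$ is attached to some $g_{\mu,r}$ with $r<k$. Let $t\in\{1,\dots,k\}$ be the largest index such that $g_{\mu,t-1}$ is reached, and consider the edge player $e=e_t$. She has access to $z_{\mu,t}$, and \eqref{eq:step} gives
\begin{equation}\label{eq:offer}
\gap(z_{\mu,t})\le C_{\mu,t}-C_{\mu,t-1}+2\le\pi_e-\gamma_\mu+2 .
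\end{equation}
By Lemma~\ref{lem:helper}, she is not attached to any $z$-vertex. She is not attached to $g_u$ for an endpoint $u$ of $e$, because $\mu$ is enabled. By the choice of $t$, she is not attached to any $g_{\mu,r}$ with $r\ge t$. Two cases remain.

\emph{Case 1: Player $e$ is attached to $b_e$.} No other player has access to the leg $s-b_e$. Lemma~\ref{lem:leg}(b) and \eqref{eq:offer} give $\pi_e\le\pi_e-\gamma_\mu+2$. This contradicts $\gamma_\mu\ge4$.

\emph{Case 2: Player $e$ is attached to $g_{\nu,r}$ for a move $\nu\ne\mu$.} Let $f_1,\dots,f_\ell$ be the ordered edges of $\nu$. Then $1\le r<\ell\le4$ and $e\in\{f_1,\dots,f_r\}$. Consider the leg $s-g_{\nu,r}-z_{\nu,r+1}$. Its first edge is bought and costs $C_{\nu,r}$. Nobody is attached to $z_{\nu,r+1}$, so every player attached to this leg is in the following list.
\begin{itemize}
\item For $e$, choose $z_{\mu,t}$. Its gap is bounded by \eqref{eq:offer}.
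\item For each $f_j\ne e$ with $j\le r$, choose $b_{f_j}$. Its gap is at most $\pi_{f_j}$.
\item For $\alpha_{\nu,r}$, choose $h_{\nu,r}$. Its gap is $0$.
\item For the trigger player of $\nu$, choose $g_{\nu,0}$ if $\nu$ is enabled, with gap at most $\tau$. Otherwise choose $g_u$ for some $u\in U(\nu)\cap X$, with gap $0$.
\end{itemize}
None of these alternatives lies on the leg. Put $\chi=1$ if $\nu$ is enabled and $\chi=0$ otherwise. Lemma~\ref{lem:leg}(b) yields
\[
\tau+\sum_{j=1}^r\pi_{f_j}-r\gamma_\nu\;\le\;\sum_{j=1}^r\pi_{f_j}-\gamma_\mu+2+\chi\tau .
\]
Since $r\le3$, we obtain
\[
\gamma_\mu-2+(1-\chi)\tau\le3\gamma_\nu .
\]
If $\nu$ is enabled, then $\gamma_\mu\ge4\gamma_\nu$ by the choice of $\mu$, and the inequality forces $\gamma_\nu\le2$. This contradicts $\gamma_\nu\ge4$. If $\nu$ is not enabled, the left-hand side exceeds $\tau\ge4\gamma_\nu$, which is also a contradiction.
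\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in \PLS{} is Theorem~\ref{thm:member}. For hardness, take a graph $H$ of maximum degree five and build the spider game above. Every PNE is $\eta$-stable, and the set $X$ can be read off from it in polynomial time. By Lemmas~\ref{lem:L1} and~\ref{lem:L2}, $X$ defines a locally optimal cut of $H$. The result follows from Theorem~\ref{thm:ET}. In the directed version, the graph is acyclic and every path has at most three edges.
\end{proof}

\begin{corollary}\label{cor:approx}
Given a single-source connection game and a rational $\varepsilon>0$ in binary, it is \PLS-complete to compute a $(1+\varepsilon)$-approximate equilibrium. This holds under the restrictions of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Every PNE is a solution, so the problem is in \PLS. For hardness, use the same game with $\varepsilon=1/(2n^2c(E))$, which has polynomially many bits. A best response costs at most $c(E)$. Hence every $(1+\varepsilon)$-approximate equilibrium is $1/(2n^2)$-stable, and Lemmas~\ref{lem:L1} and~\ref{lem:L2} apply.
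\end{proof}

\begin{remark}
Large numbers are necessary for hardness. If the costs are polynomially bounded integers, the local search of Section~\ref{sec:local} finds an exact PNE in polynomial time. For UFL with binary costs, we leave open whether one can efficiently find an exact PNE that costs no more than a given solution.
\end{remark}

\end{document}
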